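# UNIVERSALITY OF MATROID BASE POLYTOPE DECOMPOSITIONS IN RANK THREE

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $P(M)$ be the base polytope of a matroid $M$. We prove that deciding whether $P(M)$ can be decomposed into smaller matroid base polytopes is NP-complete, already for matroids of rank three given by their lists of bases. The same holds for regular decompositions. We show that these two problems differ: there is a matroid of rank three whose polytope is decomposable but has no nontrivial regular decomposition. Finally, we prove that the support of every rational polyhedral fan is the bijective linear image of the reduced Dressian of a matroid of rank three. All three results come from one construction, which encodes piecewise linear equations in a modified finite projective plane.

## 1. INTRODUCTION

Our matroid terminology follows [21]. The *base polytope* of a matroid $M$ with ground set $E$ and collection of bases $\mathcal B(M)$ is

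$$P(M)=\operatorname{conv}\Big\{\sum_{i\in T}e_i : T\in\mathcal B(M)\Big\}\subset\mathbb R^E .$$

Its dimension is $|E|-1$ exactly when $M$ is connected. A *decomposition* of $P(M)$ is an expression

$$P(M)=P(M_1)\cup\dots\cup P(M_p)$$

in which the *pieces* $P(M_i)$ are distinct base polytopes of the same dimension as $P(M)$, any two of which meet in a common face (possibly empty). The polytope is *decomposable* if it has a decomposition with $p\ge2$. A decomposition with $p=2$ is a *hyperplane split*.

A decomposition is *regular* if it is obtained by lifting the vertices to heights $v:\mathcal B(M)\to\mathbb R$ and projecting the lower faces. The functions $v$ that produce a decomposition in this way are the *valuations* of Dress and Wenzel [10]. Taken modulo the *linear* functions $T\mapsto\sum_{i\in T}\alpha_i$, they form the *reduced Dressian* $\underline{\mathrm{Dr}}(M)$. We call $M$ *rigid* if $\underline{\mathrm{Dr}}(M)$ is a point, that is, if its only regular decomposition is the trivial one.

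Decompositions describe degenerations of hyperplane arrangements and of thin Schubert cells [14, 17], and they describe tropical linear spaces [22]. By a theorem attributed to Lafforgue, a rigid matroid has finitely many projective classes of representations over each field (see [3] for a proof). Dressians also govern the topology of spaces of Lorentzian polynomials [2].

Chatelain and Ramírez Alfonsín [6], following Billera, Jia and Reiner [4], took up the problem of deciding whether a given base polytope is decomposable. They found sufficient conditions for hyperplane splits and for sequences of them [6, 7], and they ruled out splits for binary matroids. Criteria for splits are also given in [15, 16]. Binary matroids are in fact indecomposable, by a theorem of Lucas [18], and Kashiwabara [15] gave examples of rank three which are indecomposable but not binary. Dress and Wenzel [10] proved that a matroid whose inner Tutte group is finite is rigid. The converse fails [3]. Dressians of individual matroids are studied and computed in [5, 12, 20], and non-regular decompositions of hypersimplices appear in [12].

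To our knowledge, the complexity of the problem has remained open. Nor does it seem to have been known whether a rigid matroid must be indecomposable, although the two words are sometimes used as synonyms. We settle both points and determine which shapes a reduced Dressian can have.

- Decomposability and non-rigidity are NP-complete for connected matroids of rank three given by their bases (Theorem 2). So indecomposability has no polynomially checkable characterization unless NP = coNP.
- Some rigid matroid of rank three is decomposable. Decomposability even remains NP-hard for rigid matroids (Theorem 3).
- Every finite union of rational polyhedral cones is the image, under a linear bijection, of the reduced Dressian of a matroid of rank three (Theorem 4).

Rank three is the first possible case. A connected matroid of rank two is either binary or has a hyperplane split, according to whether it has three parallel classes or more.

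The last result is an analogue of Mnëv's theorem on realization spaces [19], and the idea of encoding equations by incidences goes back to von Staudt. The classical constructions do not suffice here. They put auxiliary points in general position, and three points in general position already give a hyperplane split. We have to remove every unintended decomposition, regular or not, while keeping all the intended ones.

Section 2 states the theorem from which the three results follow. The matroids are built in Section 3. In Section 4 we show that each of their decompositions has a piece which differs little from the matroid itself. Sections 5 and 6 treat regular and arbitrary decompositions, and Section 7 draws the consequences.

## 2. SYSTEMS

Write $y^+=\max(y,0)$. A *system* $\Sigma$ is a finite list of constraints on real variables $t_1,\dots,t_m\ge0$, each of one of three kinds:

$$t_i=t_j\ \ (\textit{equality}),\qquad t_it_j=0\ \ (\textit{exclusion}),\qquad t_i=(t_j-t_k)^+\ \ (\textit{gate with output }t_i).$$

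Let $\mathrm{Sol}(\Sigma)\subseteq\mathbb R^m_{\ge0}$ be its set of solutions. A set $I\subseteq\{1,\dots,m\}$ is *consistent* if

- for each equality, $i\in I$ if and only if $j\in I$;
- for each exclusion, $i\notin I$ or $j\notin I$;
- for each gate, $i\in I$ implies $j\in I$, and $j\in I$ implies $i\in I$ or $k\in I$.

The support of a solution is consistent, but a consistent set need not be such a support.

**Theorem 1.** *From a system $\Sigma$ one can construct in polynomial time a simple connected matroid $M=M(\Sigma)$ of rank three, on a set $E$, with the following properties.*

*(i) There is a linear map $\varphi:\mathbb R^{\mathcal B(M)}\to\mathbb R^m$ with integer coefficients which vanishes on linear functions and induces a homeomorphism from $\underline{\mathrm{Dr}}(M)$ onto $\mathrm{Sol}(\Sigma)$. The integer solutions are the images of the integer valuations.*

*(ii) $P(M)$ is decomposable if and only if $\Sigma$ has a nonempty consistent set.*

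*(iii) Every nontrivial decomposition of $P(M)$ has more than $\frac12\sqrt{|E|}$ pieces, and none is a hyperplane split.*

In the proof we may assume that $\Sigma$ is *normal*. This means that $m\ge2$, the variables within a constraint are distinct, two constraints share at most one variable, and no variable is the output of two gates. To achieve this, add the constraint $t_1=t_1$. Then replace each occurrence of a variable by a new variable, tied to the old one by an equality. Forgetting the new variables is a bijection on solutions and on consistent sets.

We use the following standard facts. Put $x(Y)=\sum_{i\in Y}x_i$. If $N$ is loopless of rank three, then $P(N)$ is defined by $x\ge0$, $x(E)=3$ and $x(Y)\le r_N(Y)$ for all flats $Y$. The face on which $x(Y)=r_N(Y)$ is $P(N|Y)\times P(N/Y)$. A matroid $N$ on $E$ is a *weak image* of $M$ if $\mathcal B(N)\subseteq\mathcal B(M)$.

In rank three, extend a function $v:\mathcal B(M)\to\mathbb R$ by the value $\infty$ on all other triples, including those with a repeated element. Then $v$ is a valuation if and only if, for all $a,b,c,d,e\in E$, the minimum of

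$$v(abc)+v(ade),\qquad v(abd)+v(ace),\qquad v(abe)+v(acd) \tag{1}$$

is attained at least twice (see [22, Proposition 2.2] and [20, Section 4]). This condition is automatic when two of the five elements coincide.

## 3. CONSTRUCTION

A *configuration* is a simple matroid of rank three together with some pairwise disjoint 2-subsets, called *twin pairs*. Its elements are *points* and its flats of rank two are *lines*. We use the same letter for a configuration and for its set of points.

A point that belongs to no twin pair is *single*. A *site* is a twin pair or a single point. Two points are *apart* if they belong to different sites.

A set is *saturated* if it contains the line through any two of its points that are apart. We write $\langle Y\rangle$ for the smallest saturated set containing $Y$, and say that $Y$ *generates* it. A *thin set* is a proper saturated subset of rank three.

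Informally, each variable will measure how closely two twins approach each other. No other points will be able to collide, and the thin sets will be the only sets that can flatten to a line.

3.1. **Completion.** A *frame* is a configuration in which some two-point lines, possibly including twin pairs, are declared *open*, subject to two conditions.

(F1) The line through two points of different twin pairs contains a single point.

(F2) If $\{a,a'\}$ is a twin pair and $\{a,y\}$ is open with $y\ne a'$, then $\{a',y\}$ is a line and is not open.

Thus two sites are joined by at most one open line, and two twin pairs by none.

Let $G$ be a frame with $s$ sites. Choose a prime $q$ with $20s^2\le q\le40s^2$, and place the sites at distinct points of a nonsingular conic in the projective plane $\Pi$ over $\mathbb F_q$. No three sites are collinear. A line of $\Pi$ is *dead* if it is the tangent at a site, or if it passes through two sites that are not joined by an open line. All other lines are *live*. The number $k$ of dead lines is at most $s^2$, so $q\ge20k$.

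The *bulk* $K$ is the set of points of $\Pi$ that lie on no dead line. A live line has at most $k$ points outside $K$. Every point of $G\cup K$ has a *position* in $\Pi$, and only twins share a position.

To each live line $\lambda$ we attach a *long line* $(\lambda\cap K)\cup X_\lambda$, where $X_\lambda\subseteq G$ is defined as follows.

- If $\lambda$ contains no site, then $X_\lambda=\emptyset$.
- If $\lambda$ contains two sites, then $X_\lambda$ is the open line joining them.
- If the only site on $\lambda$ is a single point $y$, then $X_\lambda=\{y\}$.
- Consider the $q+1-s$ live lines whose only site is a given twin pair $A=\{a,a'\}$. If $A$ is open, one of them receives $X_\lambda=A$. All the remaining ones receive $\{a\}$ or $\{a'\}$, as evenly as possible.

Any two sets among the long lines and the non-open lines of $G$ share at most one point. Together with the pairs that they do not cover, they are therefore the lines of a configuration $\widehat G$ on $G\cup K$, with the same twin pairs as $G$. We call $\widehat G$ the *completion* of $G$. Its restriction to $G$ is $G$. Every point lies on more than $k+2$ long lines, and a long line meets at most one twin pair.

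**Lemma 1.** *Any two distinct long lines generate $\widehat G$. The thin sets of $\widehat G$ are*

*(a) the sets $\ell\cup A$, where $\ell$ is a long line containing exactly one point of the twin pair $A$;*

*(b) the saturated subsets of $G$ of rank three that contain no open line other than twin pairs.*

*A set of type (a) is generated by each base that it contains.*

*Proof.* Let $\lambda\ne\lambda'$ be live, and let $w\in K$ lie on neither. At most $2k+1$ of the $q+1$ lines through $w$ fail to meet $\lambda$ and $\lambda'$ in two distinct points of $K$. Hence

$$\text{every point of $K$ lies on a line through two points of }(\lambda\cup\lambda')\cap K. \tag{2}$$

So two long lines generate $K$, then all long lines, and then $\widehat G$.

Suppose that a thin set $S$ contains the long line $\ell$ attached to $\lambda$, and let $e\in S\setminus\ell$. If the position of $e$ were not on $\lambda$, some long line through $e$ would meet $\ell$ in $K$. This line would lie in $S$, giving $S=\widehat G$. Hence $e$ is the twin of a point of $\ell$, and $S$ is of type (a).

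Conversely, let $A=\{a,a'\}$ and $\ell\cap A=\{a\}$. By the construction and (F2), $a'$ forms a two-point line with each point of $\ell\setminus a$. So $\ell\cup A$ is saturated. A base in it consists of $a'$ and two points of $\ell$, and hence generates it.

Now let $S$ be a thin set that contains no long line, and suppose that $w\in S\cap K$. A long line joins $w$ to each other single point of $\widehat G$, and to at least one point of each twin pair. So $S\setminus w$ contains no single point and no whole twin pair. It must then contain points of two different twin pairs, and (F1) gives a contradiction. Thus $S\subseteq G$, and $S$ contains no open line other than twin pairs. For such sets, saturation in $G$ and in $\widehat G$ are the same. □

3.2. **Blocks.** From now on the points of a twin pair $A$ are labelled $a_0,a_1$, and similarly for other letters. A *block* is a frame with at least two twin pairs, none of them open, whose single points are coloured $0$ and $1$. We require that every non-open line consisting only of single points has both colours.

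Consider a set of at least two twin pairs and a family of blocks whose twin pairs are taken from this set. Assume that

- different blocks have no single point in common;
- any two twin pairs lie together in exactly one block;
- each twin pair is a line in all but at most one of the blocks containing it.

Two blocks then share at most one twin pair and nothing else. The *union* $G$ of the family is the configuration whose lines with at least three points are those of the blocks. We declare the following lines open:

(O1) the open lines of the blocks;

(O2) all pairs of single points from different blocks;

(O3) the pairs $\{a_i,y\}$, where $y$ is a single point of colour $i$ in a block not containing $A$;

(O4) a chosen set of twin pairs that are lines of $G$.

Conditions (F1) and (F2) hold, so $G$ is a frame.

**Lemma 2.** *For such a union, the sets of type (b) in Lemma 1 are the saturated subsets of rank three of the individual blocks that contain no open line of the block.*

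*Proof.* The line through two points of a block that are apart is the same in the block and in $G$. So it suffices to show that a set $S$ of type (b) lies in a block.

By (F1), $S$ contains a single point. By (O2), all its single points lie in one block $B$. Suppose that $S$ contains a point $a_i$ of a twin pair $A$ outside $B$. If $S$ met another twin pair $C$, then by (F1) it would contain a single point of the block containing $A\cup C$, and this block is not $B$. By (O3), $S$ does not contain all of $A$. Hence $S\setminus a_i$ consists of at least two single points of $B$.

The line through two of them lies in $S\cap B$, so it consists of single points and is not open. It therefore has a point $y$ of colour $i$. Then $\{a_i,y\}$ is an open line in $S$, a contradiction. □

We need four kinds of blocks. In their description, indices are read modulo 2.

The *equality block* $Q(A,C)$ has single points $z_0,z_1$, of colours $0,1$. Its three-point lines are the four sets $\{a_i,c_j,z_{i+j}\}$, and no line is open. It is a copy of $M(K_4)$, and each of its bases generates it.

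The *exclusion block* $X(A,C)$ has four single points $z_{ij}$ and four single points $y_e$, $e\in A\cup C$. Its three-point lines are

$$\{a_i,c_j,z_{ij}\},\qquad\{c_{j+1},z_{ij},y_{a_i}\},\qquad\{a_{i+1},z_{ij},y_{c_j}\}.$$

The four sets

$$Q_{a_i}=C\cup\{a_i,y_{a_i},z_{i0},z_{i1}\},\qquad Q_{c_j}=A\cup\{c_j,y_{c_j},z_{0j},z_{1j}\}$$

are saturated copies of $M(K_4)$, each generated by any of its bases. The open lines are the pairs lying in no $Q_e$. These are $\{z_{00},z_{11}\}$, $\{z_{01},z_{10}\}$ and the pairs $\{y_e,f\}$ with $f\notin Q_e$. Give $z_{ij}$ the colour $i+j$ and each $y_e$ the colour $0$. Condition (F2) holds because $\{e,y_e\}$ is a non-open line. The only non-open lines of single points are $\{z_{i0},z_{i1}\}$ and $\{z_{0j},z_{1j}\}$, so this is a block.

The $Q_e$ are the only saturated sets $S$ of rank three in $X(A,C)$ without open lines. Indeed, if $y_e\in S$ then $S\subseteq Q_e$. Suppose that $S$ contains no $y_e$. By (F1) it contains some $z_{ij}$. Then $a_{i+1},c_{j+1}\notin S$, and $a_i\in S$ if and only if $c_j\in S$. As $S$ is not contained in a line, it has a second point $z_{i'j'}$. This excludes one of $a_i,c_j$, and hence both. So $S$ contains three of the points $z_{ij}$, and two of these form an open line.

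The *idle block* $J(A,C)$ is the completion of $X(A,C)$.

The *gate block* $\Gamma(A;C,D)$ is the completion of the union of $Q(A,C)$, $X(A,D)$ and $X(C,D)$, with $A$ as the only open twin pair.

Idle and gate blocks are called *large*. The pair $A$ is the *output* of $\Gamma(A;C,D)$, and it lies on a long line of this block. The pairs $C,D$ of a gate block, and both pairs of an idle block, are *inputs*. An input is a line of its block.

No line of a large block is declared open. To colour a large block, keep the old colours and colour its bulk so that every long line has both colours. A random colouring succeeds with positive probability, since $(q^2+q+1)\,2^{k-q}<1$. Every other line consisting of single points is a non-open line of a constituent block, and so has both colours. We fix one idle block and one gate block, and use copies of them throughout.

3.3. **The matroid of a system.** Let $\Sigma$ be normal. Take a twin pair $A_i$ for each variable $t_i$, and write $t_{A_i}=t_i$. Take the block $Q(A_i,A_j)$ for each equality, $X(A_i,A_j)$ for each exclusion, and $\Gamma(A_i;A_j,A_k)$ for each gate. Take an idle block for any two variables that occur in no common constraint. Form the union, declaring open every twin pair that is not an output.

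We define $M=M(\Sigma)$ to be the completion of this union. From now on $E$ is its ground set, and $K,\Pi,q,s,k$ refer to this last completion. Since $s=O(m^2)$, the construction takes polynomial time. Both $M$ and $M|K$ are simple of rank three and contain four points in general position, so they are connected.

A *fan* is a subset of $E$ of one of the following forms:

- a set of type (a), in $M$ or in a large block;
- a set $Q_e$ in an exclusion block;
- an equality block.

Here and below, the equality and exclusion blocks used inside large blocks are included. Every fan contains a twin pair, and only equality blocks contain two. The *parent* of a fan or of an exclusion block is the large block containing it, or $E$ if there is none. We write $L_A$ for the line of $M$ through a twin pair $A$.

**Proposition 1.** *The matroid $M$ has the following properties.*

*(S1) Its thin sets are the fans and the large blocks. A fan is generated by each base that it contains. Each large block, and $E$, is generated by some base.*

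*(S2) For each twin pair $A$ we have $|L_A|\ge3$, and a fan containing $A$ meets $L_A$ only in $A$. For $c\notin L_A$, the set $\langle A\cup c\rangle$ is a fan. The set $\langle L_A\cup c\rangle$ equals $B$ if $c$ lies in a gate block $B$ with output $A$, and equals $E$ otherwise.*

*(S3) A saturated set containing both twin pairs of an exclusion block contains the parent of that block.*

*(S4) Suppose that two thin sets, neither contained in the other, share two points that are apart. Then they are fans $F\supset A$ and $F'\supset C$, for some exclusion block $X(A,C)$ having the same parent as $F$ and $F'$.*

*Proof.* (S1) Apply Lemmas 1 and 2 to $M$, and then to the large blocks. Each completion is generated by three non-collinear points of its bulk.

(S2) The line $L_A$ is a long line of $M$ or of the gate block with output $A$, so $|L_A|\ge 3$. By inspection, $A$ is a two-point line in every fan containing it.

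We find a fan containing $A\cup c$, first within a large block and then within $M$. Suppose that $c$ is in the bulk, or is a single point of a constituent block not containing $A$. Then a long line joins $c$ to exactly one point of $A$, and we obtain a fan of type (a). In the remaining cases $A\cup c$ lies in a constituent block. An equality block is itself a fan. In $X(A,C)$, either $c\in Q_{c_0}\cup Q_{c_1}$, or $c=y_{a_i}$ lies on the open line $\{a_{i+1},y_{a_i}\}$, which again gives a fan of type (a). Large blocks have already been treated.

The last assertion follows from (S1), because the only thin set that can contain $L_A$ is a gate block with output $A$.

(S3) Such a set contains all the $z_{ij}$, and hence two long lines of the parent. Apply Lemma 1.

(S4) Let $\widehat G$ be $M$ or a large block, and let $B$ be a constituent block of $G$ without open lines. We first observe:

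$(*)$ A thin set of $\widehat G$ containing two points of $B$ that are apart lies in $B$.

Indeed, the line of the plane through their sites is dead, so the set is not of type (a). By Lemma 2 it lies in a constituent block, which must be $B$.

Let $F,F'$ be the two thin sets, and let $b,b'$ be common points that are apart. If $b,b'$ lie in a large block, then so do $F$ and $F'$ by $(*)$, and we let $\widehat G$ be this block. Otherwise let $\widehat G=M$. In both cases $F$ and $F'$ are fans with parent $\widehat G$. They have no common twin pair $A$: one of $b,b'$, say $b$, is not in $A$, and both fans would equal $\langle A\cup b\rangle$.

They are not both of type (a), since the positions of $b,b'$ determine the long line. So we may assume that $F$ lies in a constituent block of $G$. By $(*)$ this is not an equality block, so it is an exclusion block $X(A,C)$, and $F$ contains $A$ or $C$. If $F'$ also lies in a constituent block, it is the same block. If $F'$ is of type (a), its twin pair is the site of $b$ or of $b'$, since no three sites are collinear. In either case $F'$ contains $A$ or $C$ as well. □

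## 4. THE CENTRAL PIECE

An epimorphism between finite projective planes is an isomorphism [13], and the planes over finite fields are rigid [10]. We need a form of this phenomenon that survives the deletion of the dead lines.

**Lemma 3.** *The only connected weak image of $M|K$ is $M|K$ itself.*

*Proof.* Let $N$ be a connected weak image. In this proof, "line" means a line of $\Pi$.

Suppose first that $N$ is simple. A flat of $N$ containing two points of a line contains all its points in $K$. By (2), a flat containing three non-collinear points is $K$. Hence $N=M|K$.

Suppose now that $N$ has a parallel class $Z$ with $|Z|\ge2$. The flats of rank two containing $Z$ partition $K\setminus Z$ into at least two *sectors*. The bulk points of a line have rank at most two in $N$. Therefore *a line that meets $Z$ meets at most one sector*.

We may assume that there are at least three sectors. Suppose that there are only two, $U$ and $V$. Each has rank two, since $N$ is connected. A line meeting both misses $Z$, so it has two points in one sector, say $U$. These points are parallel in $N$, since otherwise the flat $Z\cup U$ would contain a point of $V$. Their parallel class has at least three sectors, as $Z$ and two non-parallel points of $V$ lie in different ones. We replace $Z$ by this class.

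Put $\sigma=(q+1)/2-k$, and take distinct $f,f'\in Z$. The line $ff'$ misses at least two sectors, and no line through $f'$ meets two sectors. So some sector $U$ is missed by $ff'$ and by at least $(q+1)/2$ of the lines through $f'$. Let $\lambda$ join $f$ to a point of $U$. Then $f'\notin\lambda$ and $\lambda\cap K\subseteq Z\cup U$. The lines through $f'$ that miss $U$ meet $\lambda$ in distinct points, so $|\lambda\cap Z|\ge\sigma$. Hence every point of $K\setminus(Z\cup U)$ lies on at least $\sigma$ lines that meet $Z$.

Take points $b,c$ in two further, distinct sectors. The lines through $c$ that meet $Z$ cross the line $fb$ in distinct points, each in $Z$ or outside $K$. So $fb$ contains at least $\sigma-k$ points of $Z$, and it contains no point of $U$. It follows that every point $e\in K\setminus Z$ lies on at least $\sigma-k$ lines that meet $Z$. Intersecting these lines with another line gives:

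$(**)$ A live line that misses $Z$ and $e$ contains at least $\sigma-2k>0$ points of the sector of $e$.

Since $N$ is connected, $K\setminus Z$ is not contained in a line. So there are non-collinear points $e_1,e_2,e_3$ in three different sectors. The lines $e_1e_2$ and $e_1e_3$ miss $Z$. By $(**)$, the first contains a point $e_3'$ of the sector of $e_3$, and the second contains a point $e_2'$ of the sector of $e_2$. The line $e_2'e_3'$ misses $Z$ and passes through none of $e_1,e_2,e_3$. Three applications of $(**)$ give $q+1\ge3(\sigma-2k)$, that is, $q+1\le18k$. This contradicts $q\ge20k$. □

**Proposition 2.** *Every decomposition of $P(M)$ has a piece $P(N)$ such that any two points that are apart are independent in $N$. Every flat of $N$ is then saturated in $M$.*

We call such a piece *central*.

*Proof.* The pieces cover the face $P(M|K)$ of $P(M)$, so some piece $P(N)$ meets this face in dimension $|K|-1$. Then $N|K$ is a connected weak image of $M|K$, and $N|K=M|K$ by Lemma 3. Also $N$ is connected, and hence loopless.

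Suppose that $b$ and $b'$ are apart and are parallel in $N$. Choose a long line $\ell$ through $b$ whose line in $\Pi$ avoids the position of $b'$. More than $k+2$ long lines pass through $b'$, so at least two of them meet $\ell$ in distinct points of $K$. At most one point of $K$ is in the parallel class of $b$. So some long line $\ell'\ne\ell$ through $b'$ meets $\ell$ in a point $w$ outside this class. The flat of $N$ spanned by $b,w$ contains both $\ell$ and $\ell'$. This is impossible, because $(\ell\cup\ell')\cap K$ has rank three in $N$.

The last assertion holds because the lines of $M$ have rank at most two in $N$. □

## 5. REGULAR DECOMPOSITIONS

In this section we prove Theorem 1(i). We begin with a criterion that will be used twice.

**Lemma 4.** *Consider a configuration in which the line through each twin pair $A$ has a third point $u_A$. Let $v$ be a real function on its bases such that*

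*(V1) $v(acd)\ge\min\{v(abc),v(abd)\}$ whenever $b,c,d$ are apart from $a$;*

*(V2) for each twin pair $A=\{a,a'\}$, in either order, $v(aa'c)-v(au_Ac)$ is the same for all points $c$ off the line through $A$.*

*Then $v$ is a valuation.*

*Proof.* First let $b,c,d,e$ be apart from $a$. Name them so that $v(abc)$ is the largest of the six values in (1). By (V1), $v(abd)=v(acd)$ and $v(abe)=v(ace)$. So the last two sums in (1) both equal $v(abd)+v(abe)$. The first sum is no smaller, since $v(abc)$ is at least the larger of these two terms and $v(ade)$ is at least the smaller.

If one of $b,c,d,e$ is the twin of $a$, replace it by $u_A$. By (V2), this changes the three sums by the same constant. □

For each twin pair $A$ of $M$, fix $u_A\in L_A\setminus A$. Note that $\langle a,u_A,c\rangle=\langle L_A\cup c\rangle$ for $a\in A$.

Given $t\in\mathrm{Sol}(\Sigma)$, we assign a *height* $h_t$ to $E$ and to each thin set. Put $h_t(E)=0$. For a large block $B$ with inputs $C,D$, put $h_t(B)=\min(t_C,t_D)$. For fans, put

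$$h_t(\langle A\cup c\rangle)=t_A+h_t(\langle L_A\cup c\rangle)\qquad(c\notin L_A). \tag{3}$$

By (S2), a fan containing $A$ has height $t_A+h_t(B)$ if its parent is a gate block $B$ with output $A$, and has height $t_A$ otherwise. An equality block thus receives two values. If its parent is $E$, they agree by the corresponding equality of $\Sigma$. If its parent is $\Gamma(A;C,D)$, they agree because the gate equation can be written as

$$t_A+\min(t_C,t_D)=t_C. \tag{4}$$

Clearly $S\subseteq S'$ implies $h_t(S)\ge h_t(S')$. For a base $T$, define $v_t(T)=h_t(\langle T\rangle)$.

**Lemma 5.** *For every solution $t$, the function $v_t$ is a valuation of $M$.*

*Proof.* Condition (V2) is (3). For (V1), we first claim that fans $F,F'$ as in (S4), with parent $R$, satisfy

$$\min\{h_t(F),h_t(F')\}=h_t(R). \tag{5}$$

If $R=E$, this is an exclusion constraint of $\Sigma$. If $R$ is idle, it is the definition of $h_t(R)$. If $R=\Gamma(A;C,D)$, one of the fans contains $D$ and has height $t_D$. The other contains $A$ or $C$, and has height $t_C$ by (4). This proves (5).

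Let $b,c,d$ be apart from $a$. We may assume that $acd$ is a base. If $abc$ is not a base, then the lines $ab$ and $ac$ coincide, so $v_t(acd)=v_t(abd)$. The case in which $abd$ is not a base is symmetric. Otherwise consider $\langle abc\rangle$ and $\langle abd\rangle$. If they are nested, let $R$ be the larger one. If not, (S4) applies, and we let $R$ be their parent. In both cases $h_t(R)=\min\{v_t(abc),v_t(abd)\}$ and $\langle acd\rangle\subseteq R$. This gives (V1). □

**Lemma 6.** *Every valuation of $M$ differs by a linear function from $v_t$, for some $t\in\mathrm{Sol}(\Sigma)$.*

*Proof.* Let $v$ be a valuation, and let $P(N)$ be a central piece of its decomposition. After subtracting a linear function, we have $v\ge0$, with equality exactly on $\mathcal B(N)$.

If $a,b$ are apart, Proposition 2 provides a point $e$ with $v(abe)=0$. From (1) and $v\ge0$ we obtain

$$v(acd)\ge\min\{v(abc),v(abd)\}\qquad\text{for all }c,d. \tag{6}$$

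For $\tau\in\mathbb R$, put $S_\tau(a,b)=\{c: v(abc)\ge\tau\}$. This set contains the line $ab$. If $c\in S_\tau(a,b)$ is apart from $a$, then (6) gives $S_\tau(a,b)\subseteq S_\tau(a,c)$, and by symmetry the two sets are equal. The graph on $S_\tau(a,b)$ joining points that are apart is connected. Passing from edge to adjacent edge, we find that $S_\tau(c,d)=S_\tau(a,b)$ for each of its edges $cd$. Every base contains two points that are apart. Consequently,

$$S_\tau(a,b)\text{ is saturated, and }v\ge\tau\text{ on all bases contained in it.} \tag{7}$$

Given a base $T$, choose $a,b\in T$ apart and put $\tau=v(T)$. By (7), $v(T')\ge v(T)$ for every base $T'\subseteq\langle T\rangle$. Together with (S1), this shows that $v(T)=h(\langle T\rangle)$ for an order-reversing function $h$ defined on $E$ and on the thin sets. In particular, $h(E)=\min v=0$.

Let $A=\{a,a'\}$ be a twin pair. Since $v(aa'u_A)=\infty$, condition (1) shows that

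$$t_A:=v(aa'c)-v(au_Ac)$$

does not depend on $c\notin L_A$. For $c\in K\setminus L_A$ the second term vanishes by (S2), so $t_A\ge0$. Thus $h$ and $t$ satisfy (3).

Consider an exclusion block $X(A,C)$ with parent $R$, and put $\tau=\min\{h(Q_{c_0}),h(Q_{a_0})\}$. The set $S_\tau(a_0,c_0)$ contains $A\cup C$, so it contains $R$ by (S3). Then (7) gives $h(R)\ge\tau$. Since $h$ reverses order,

$$h(R)=\min\{h(Q_{c_0}),h(Q_{a_0})\}.$$

For $R=E$ this says that $\min(t_A,t_C)=0$, so the exclusions of $\Sigma$ hold. Applied to the exclusion block on the inputs $C,D$ of a large block $B$, it says that $h(B)=\min(t_C,t_D)$.

Finally, (3) gives two expressions for the height of an equality block. Comparing them yields the equalities of $\Sigma$ and the gate equations (4). Hence $t$ is a solution and $h=h_t$. □

*Proof of Theorem 1(i).* For each twin pair $A=\{a,a'\}$, choose $e,w,w'\in K$ with $e\notin L_A$ such that no three of $e,w,w'$ and the site $A$ are collinear in $\Pi$. Define

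$$\varphi(v)_A=v(aa'e)+v(ww'e)-v(awe)-v(a'w'e).$$

This vanishes on linear functions. The last three triples are bases that lie in no thin set, so $\varphi(v_t)=t$. By Lemmas 5 and 6, $\varphi$ induces a bijection from $\underline{\mathrm{Dr}}(M)$ onto $\mathrm{Sol}(\Sigma)$. Its inverse $t\mapsto v_t$ is continuous and preserves integrality. □

## 6. ARBITRARY DECOMPOSITIONS

Let $P'\subseteq P$ be polytopes of the same dimension. A facet of $P'$ is *inner* if it does not lie in the boundary of $P$. The next lemma is standard (compare [9, Section 4.5]), and we include its proof for completeness.

**Lemma 7.** *Let $P_1,\dots,P_p\subseteq P$, with $p\ge1$, be polytopes of the same dimension as $P$ with disjoint interiors. Suppose that each inner facet of each $P_i$ is a facet of some other $P_j$. Then the $P_i$ cover $P$, and any two meet in a common face.*

*Proof.* A generic segment in the interior of $P$ can leave some $P_i$ only through the relative interior of an inner facet. It then enters the polytope that shares this facet. This proves the covering.

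Let $x$ be in the relative interior of $P_i\cap P_j$. Join interior points of $P_i$ and $P_j$ by a generic segment so close to $x$ that every facet it crosses contains $x$. Consecutive polytopes along the segment share a facet containing $x$, so they have the same smallest face containing $x$. This common face of $P_i$ and $P_j$ contains $P_i\cap P_j$, and hence equals it. □

*Proof of Theorem 1(ii).* (*Necessity*) Let $P(N)$ be a central piece of a nontrivial decomposition, so that $N\ne M$. Call a twin pair *active* if it is a parallel pair of $N$. Call a set *collapsed* if its rank in $N$ is at most two. By Proposition 2, $Y$ is collapsed if and only if $\langle Y\rangle$ is.

If $A$ is active, then every set $A\cup c$ is collapsed. If $A$ is not active, then its closure in $N$ contains $L_A$. So (S2) gives:

$(\dagger)$ A fan containing $A$ is collapsed if and only if $A$ is active or the parent of the fan is a collapsed gate block with output $A$.

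In particular, the inputs of a collapsed large block are active. Some base of $M$ is collapsed, hence so is some thin set. Therefore $I=\{i: A_i\text{ is active}\}$ is nonempty.

We check that $I$ is consistent. For an equality, apply $(\dagger)$ to its block. For an exclusion, two active pairs would form a collapsed set, which generates $E$ by (S3). This is impossible. For a gate block $\Gamma(A;C,D)$, apply $(\dagger)$ to the fan $Q(A,C)$. It shows that $C$ is active if and only if $A$ is active or the gate block is collapsed. In the latter case $D$ is active. So the gate conditions hold.

(*Sufficiency*) Let $I$ be nonempty and consistent. Now call $A_i$ *active* if $i\in I$, and call a large block *active* if both its inputs are. The *atoms* are the active pairs and the individual points outside them. Let $\mathcal S$ consist of the active large blocks, together with the fans that contain an active pair and lie in no active large block. We proceed in five steps.

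*Step 1: the family $\mathcal S$.* Every twin pair contained in a fan of $\mathcal S$ is active. Only equality blocks need checking. If the parent is $E$, this follows from consistency. If the parent is an inactive block $\Gamma(A;C,D)$, then $C$ and $D$ are not both active, so consistency shows that $A$ is active if and only if $C$ is. Consequently, a member of $\mathcal S$ that contains an inactive pair $A$ is the gate block with output $A$, and it contains $L_A$.

No member of $\mathcal S$ contains another. Suppose that two members share two points that are apart. By (S4) they are fans with the same parent as an exclusion block whose two pairs are active. By consistency this parent is an active large block, contrary to the definition of $\mathcal S$. With the preceding paragraph, this shows that the intersection of two members lies in an atom.

If $A$ is active and $c\notin L_A$, then $A\cup c$ lies in a member of $\mathcal S$, by (S2). Every member has a point outside $L_A$, so a member that meets $A$ contains $A$. Thus the members are unions of atoms. Similarly, a line meeting $A$ in exactly one point lies in a member containing $A$.

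For an active pair $A$, let $W_A$ be the gate block with output $A$ if that block exists and is active. Otherwise let $W_A=L_A$. Let $\mathcal S_A$ be the set of members of $\mathcal S$ that contain $A$ and differ from $W_A$. These members meet $L_A$ only in $A$. Hence the sets $S\setminus A$, for $S\in\mathcal S_A$, together with $W_A\setminus A$, partition $E\setminus A$.

*Step 2: three kinds of matroids.* We describe loopless matroids of rank three on $E$ by giving their parallel classes and some of their lines. Every line not mentioned consists of two parallel classes.

The parallel classes of $N_0$ are the atoms. Its lines are the members of $\mathcal S$, together with the lines of $M$ that lie in no member. By Step 1 and saturation, these sets are unions of atoms and any two share at most one atom. So $N_0$ is a matroid, and

$$P(N_0)=\{x\in P(M): x(A)\le1\text{ for active }A,\ \ x(S)\le2\text{ for }S\in\mathcal S\}.$$

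For an active pair $A$, the matroid $N_A$ has parallel classes $\{a_0\}$, $\{a_1\}$, $W_A\setminus A$ and the sets $S\setminus A$ with $S\in\mathcal S_A$. Its lines are $E\setminus A$ and $W_A$. By Step 1, each line of $M$ has rank at most two in $N_A$. So

$$P(N_A)=\{x\in P(M): x(A)\ge1,\ \ x(W_A)\le2,\ \ x(S\setminus A)\le1\text{ for }S\in\mathcal S_A\}.$$

For $S\in\mathcal S$, let $\mathcal A_S$ be the set of active pairs $A$ with $S\in\mathcal S_A$. These pairs are disjoint two-point lines of $M|S$. Add to $M|S$ a point $o$ lying on these lines and on no other line of $M|S$. Replace $o$ by the parallel class $E\setminus S$, and call the result $N_S$. A line of $M$ lies in $S$, or meets $S$ in at most one point, or meets $S$ in a pair of $\mathcal A_S$. So it has rank at most two in $N_S$, and

$$P(N_S)=\{x\in P(M): x(S)\ge2,\ \ x(S\setminus A)\ge1\text{ for }A\in\mathcal A_S\}.$$

Each of these matroids has four points in general position, and so is connected.

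*Step 3: these polytopes have disjoint interiors.* Let $x\in P(M)$ be such that $x(Y)\notin\mathbb Z$ for every nonempty proper subset $Y$ of $E$. We show that $x$ lies in exactly one of the polytopes.

Case 1) Suppose that $x(A)<1$ for every active $A$. Then $x$ lies in no $P(N_A)$, and it lies in $P(N_S)$ exactly when $x(S)>2$. This cannot hold for two members of $\mathcal S$, since their intersection would have weight greater than one. It holds for no member exactly when $x\in P(N_0)$.

Case 2) Suppose that $x(A)>1$ for some active $A$. The pair $A$ lies in a parallel class of $N_0$, and of every $N_{A'}$ with $A'\ne A$. So $x$ is in none of their polytopes. If $x\in P(N_S)$, then $S$ meets $A$ and hence contains it. For $S\in\mathcal S_A$, we have $x\in P(N_S)$ exactly when $x(S\setminus A)>1$. For $S=W_A\in\mathcal S$, the condition is $x(W_A)>2$. These conditions are mutually exclusive, since $x(E)=3$. None of them holds exactly when $x\in P(N_A)$.

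*Step 4: a refinement.* Call $S\in\mathcal S$ *special* if $S=W_A$ for an active pair $A$. Then $S=\Gamma(A;C,D)$ and $\mathcal A_S=\{C,D\}$. In the configuration $S\cup o$ of Step 2, let $\mathcal F$ consist of $A\cup o$ and of the fans in $S$ that contain $A$ or $C$. These sets are saturated, and none contains $D$. Both exclusion blocks of $S$ involve $D$. So by (S4), no two members of $\mathcal F$ share two points that are apart.

For a base $T$ of $S\cup o$, put $\omega(T)=1$ if $T$ lies in a member of $\mathcal F$, and $\omega(T)=0$ otherwise. The properties of $\mathcal F$ just listed give (V1). For points $e$ off the relevant line we have

$$\omega(a_0a_1e)=\omega(c_0c_1e)=1,\qquad \omega(a_iu_Ae)=\omega(c_ioe)=\omega(d_ioe)=\omega(d_0d_1e)=0 .$$

This gives (V2), with $o$ as the third point for $C$ and $D$. By Lemma 4, $\omega$ is a valuation. It remains one when $o$ is replaced by a parallel class. For each special $S$, we replace $P(N_S)$ by the pieces of the regular decomposition defined by $\omega$.

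*Step 5: the facets match.* For a partition $Y,Y_1,\dots,Y_r$ of $E$, write

$$[Y;Y_1,\dots,Y_r]=\{x\ge0: x(Y)=1,\ x(E\setminus Y)=2,\ x(Y_i)\le1\text{ for all }i\}.$$

An inner facet of a polytope of Step 2 comes from one of the inequalities displayed there. We compute the corresponding faces.

(a) For an active pair $A$, the faces $x(A)=1$ of $P(N_0)$ and of $P(N_A)$ both equal $[A;\ W_A\setminus A,\ (S\setminus A)_{S\in\mathcal S_A}]$.

(b) For $S\in\mathcal S_A$, the faces $x(S\setminus A)=1$ of $P(N_A)$ and of $P(N_S)$ both equal $[S\setminus A;\ a_0,a_1,E\setminus S]$. Step 4 does not subdivide these faces. Indeed, for a special block with inputs $C,D$, the function $\omega$ equals $x(C)-1$ on the face belonging to $C$ and vanishes on the face belonging to $D$.

(c) The face $x(S)=2$ of $P(N_0)$ is $[E\setminus S;\ \text{atoms of }S]$. If $S$ is not special, this is also the face $x(S)=2$ of $P(N_S)$.

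(d) Let $S=W_A$ be special. The face $x(S)=2$ of $P(N_S)$ is as in (c), except that $a_0$ and $a_1$ are separate parts. On its vertices, $\omega=(x(A)-1)^+$. The hyperplane $x(A)=1$ cuts this face into the two base polytopes

$$[E\setminus S;\ \text{atoms of }S]\qquad\text{and}\qquad[E\setminus S;\ a_0,a_1,S\setminus A],$$

so this is the subdivision that $\omega$ induces on it. The two parts are the faces $x(S)=2$ of $P(N_0)$ and of $P(N_A)$, respectively.

If $W_A=L_A$, the face $x(W_A)=2$ of $P(N_A)$ lies in the boundary of $P(M)$. Facets in the interior of a refined polytope $P(N_S)$ are matched within its regular decomposition. So every inner facet is matched, and Lemma 7 yields a decomposition of $P(M)$. It is nontrivial, because its pieces include $P(N_0)$ and some $P(N_A)$. □

*Proof of Theorem 1(iii).* Let $P(N)$ be a central piece of a nontrivial decomposition. We have seen that some twin pair $A$ is parallel in $N$. There are at least $q-s$ fans $F=\ell\cup A$ in which $\ell$ is a long line of the last completion. Each has rank two in $N$ and is a maximal thin set, so it is a flat of $N$ by Proposition 2. Both $N|F$ and $N/F$ are connected, so $x(F)=2$ defines a facet of $P(N)$. This facet is inner, since $F$ has rank three in $M$.

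Different inner facets of $P(N)$ border different pieces. So there are at least $q-s+1>(q+1)/2>2$ pieces. Finally, $|E|\le q^2+q+1+s\le(q+1)^2$. □

## 7. CONSEQUENCES

Systems can express addition. For nonnegative numbers,

$$t_l=t_i+t_j\quad\text{if and only if}\quad t_i=(t_l-t_j)^+\ \text{ and }\ t_j=(t_l-t_i)^+ . \tag{8}$$

A set $I$ is consistent for these two gates exactly when $l\in I$ is equivalent to "$i\in I$ or $j\in I$".

**Theorem 2.** *Let a connected matroid $M$ of rank three be given by its list of bases. It is NP-complete to decide whether $P(M)$ is decomposable, and it is NP-complete to decide whether $M$ is not rigid. Both problems remain NP-hard for simple matroids whose polytopes have no hyperplane split.*

*Proof.* We first show that both problems are in NP. The Tutte polynomial satisfies inclusion–exclusion over every decomposition [22, 1]. Its coefficient $\beta$ vanishes on disconnected matroids and is a positive integer on connected matroids with at least two elements [8]. Hence $\beta(M)=\sum_i\beta(M_i)$, and a decomposition has at most $\beta(M)\le|\mathcal B(M)|$ pieces. The list of pieces is then a certificate. Indeed, each piece is defined by $O(|E|^2)$ inequalities, so the hypotheses of Lemma 7 can be checked in polynomial time by linear programming.

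The valuations form a finite union of cones, each defined by polynomially many inequalities with coefficients $0,\pm1$. So a non-rigid matroid has a non-linear rational valuation of polynomial size, and (1) can be checked directly.

For hardness we use positive one-in-three satisfiability, which is NP-complete [11, Problem LO4]. An instance is a family of 3-subsets covering $\{1,\dots,n\}$. The question is whether some set meets each of them in exactly one element. Take variables $t_0,t_1,\dots,t_n$. For each triple $\gamma=\{i,j,k\}$, take a further variable $t_\gamma$ and impose

$$t_it_j=t_it_k=t_jt_k=0,\qquad t_\gamma=t_i+t_j,\qquad t_0=t_\gamma+t_k,$$

where the sums are expressed by (8). Call this system $\Sigma$.

A solution of the instance gives a solution of $\Sigma$ with $t_0=1$. By Theorem 1(i), $M(\Sigma)$ is then not rigid, so its polytope is decomposable. Conversely, if the polytope is decomposable, Theorem 1(ii) gives a nonempty consistent set. This set contains $0$, and hence meets every triple exactly once. The last assertion follows from Theorem 1(iii). □

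Adding coloops only translates the base polytope. So both problems are NP-hard for matroids of any fixed rank $r\ge3$.

**Theorem 3.** *There is a simple matroid of rank three which is rigid and whose base polytope is decomposable. Moreover, deciding decomposability remains NP-hard when the input is known to be a rigid matroid of rank three.*

*Proof.* The gate $t_0=(t_0-t_0)^+$ forces $t_0=0$, but it imposes no condition on consistent sets. Applying Theorem 1 to this single constraint proves the first assertion.

For the second, add this gate to the system in the proof of Theorem 2. The only solution is now zero, so the matroid is rigid. The consistent sets are unchanged, so its polytope is decomposable exactly when the instance is satisfiable. □

**Theorem 4.** *Let $\mathcal C\subseteq\mathbb R^d$ be a nonempty finite union of rational polyhedral cones. There are a simple connected matroid $M$ of rank three and a linear map with integer coefficients that induces a homeomorphism from $\underline{\mathrm{Dr}}(M)$ onto $\mathcal C$. The integer points of $\mathcal C$ are the images of the integer valuations.*

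*Proof.* Write $\mathcal C=\bigcup_j\{y: f_{jl}(y)\le0\text{ for all }l\}$, where the $f_{jl}$ are integer linear forms. Then $\mathcal C$ is the zero set of

$$\psi(y)=\min_j\sum_l f_{jl}(y)^+ .$$

Introduce variables $t_i,t_i'$ with $t_it_i'=0$, for $1\le i\le d$. They parametrize $\mathbb R^d$ bijectively through $y_i=t_i-t_i'$.

Each $f_{jl}(y)^+$ has the form $(g-g')^+$, where $g$ and $g'$ are sums of these variables. An empty sum is represented by a variable whose square is zero. Also $\min(g,g')=(g-(g-g')^+)^+$. By (8), we can therefore compute $\psi(y)$ by a system in which each intermediate value is a new variable, uniquely determined by $y$. Add the exclusion $\psi\cdot\psi=0$.

The map $(t,t',\dots)\mapsto t-t'$ is a bijection from the solutions of the resulting system onto $\mathcal C$. Its inverse is continuous and preserves integrality. Now apply Theorem 1(i). □

**Corollary 1.** *Every finite simplicial complex is homeomorphic to the space of rays of $\underline{\mathrm{Dr}}(M)$, for some simple matroid $M$ of rank three.*

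*Proof.* Apply Theorem 4 to the union of the coordinate cones indexed by the faces of the complex. □

The construction makes no attempt to preserve representability, so it leaves the following open.

**Question 1.** *Is decomposability NP-hard for representable matroids of rank three? Can a representable matroid be both rigid and decomposable?*
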